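\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{mainprop}[mainthm]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{crlr}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Distance Graphs in Random Subsets of $\Z^d$]{Thresholds for Simplices and Distance Graphs in Random Subsets of $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a nondegenerate distance graph of maximum degree $\Delta$, let $d\geq 32\Delta+4$, and let $\Omega$ be the binomial random subset of $\{1,\dots,N\}^d$ with retention probability $p$. We determine, up to constant factors, the least $p$ for which every subset of $\Omega$ of a given relative density contains a copy of $H$ at scale $q\sqrt\lambda$, with $q$ taken from a fixed finite set. The threshold is $\lambda^{m(H)-d/2}$, where $m(H)$ is the fractional arboricity of $H$. For a simplex with $v$ vertices it equals $\lambda^{-(d-v)/2}$, which gives the sparse random form of Magyar's simplex theorem. The conclusion holds at all admissible scales at once, with exponentially small failure probability.

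The main ingredient is a mean value estimate, without logarithmic loss, for weighted quadratic exponential sums attached to a graph. It holds in dimension linear in the maximum degree, and it yields both the supersaturation and the codegree bounds required by the container theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Szemer\'edi's theorem \cite{Sz75} says that a set of integers of positive upper density contains arithmetic progressions of every length. In its geometric counterparts the configuration may be rotated, and in return its size can be prescribed. Furstenberg, Katznelson and Weiss \cite{FKW90} proved that a measurable planar set of positive upper density realizes every large distance. Bourgain \cite{Bo86} found all large dilates of a nondegenerate simplex with at most $d$ vertices in dense subsets of $\R^d$. Lyall and Magyar \cite{LM20a} extended this to distance graphs, in which only some of the mutual distances are specified.

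In $\Z^d$ a dense set may lie in a sublattice, so the scales have to satisfy a divisibility condition. With this proviso, Magyar proved the distance theorem for $d\geq5$ in \cite{Ma08}, and the theorem for simplices with $v$ vertices for $d\geq 2v+3$ in \cite{Ma09}. Trees were treated by Bulinski \cite{Bu18} and by Lyall and Magyar \cite{LM20b}, and products of simplices in \cite{LM22}. Lott, Magyar and Ponagandla \cite{LMP26} have recently obtained power-saving density bounds for similar copies of a simplex.

For any density theorem one can ask how sparse a random set may be if the theorem is to remain true inside it. Kohayakawa, {\L}uczak and R\"odl \cite{KLR96} answered this question for Roth's theorem. Conlon and Gowers \cite{CG16} and Schacht \cite{Sc16} answered it for Szemer\'edi's theorem, and the container method \cite{BMS15,ST15} later gave another proof. For lattice distances the threshold was found by Giannitsi and Palsson \cite{GP26}. They showed that when $d\geq5$, every relatively dense subset of a $p$-random subset of a large cube realizes one of finitely many squared distances $q^2\lambda$, as soon as $p$ exceeds a large multiple of $\lambda^{-(d-2)/2}$. They also showed that this order of magnitude is optimal, and that a single value of $q$ does not suffice.

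As far as we know, the corresponding threshold for Magyar's simplex theorem has not been determined, even for triangles. We determine it here, in dimension linear in the number of vertices, as a case of a formula valid for all nondegenerate distance graphs. Two difficulties appear once there are more than two points. First, a partial configuration can have far more completions than the average one, for instance when two of its points are close together, so the codegree conditions of the transference theorems need an argument. Second, the threshold is decided by the densest part of the configuration, and need not be the value suggested by the total number of copies.

\subsection{Main Results}

A \emph{distance graph} $H=(V,E,w)$ is a finite connected simple graph with at least one edge, together with weights $w:E\to\N$, which we regard as squared lengths. We write $v=|V|$ and $k=|E|$, and $\Delta$ denotes the maximum degree. For $x=(x_i)_{i\in V}\in(\R^d)^V$ put
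\[
F(x)=\big(|x_i-x_j|^2\big)_{ij\in E}.
\]
For $\mu\in\N$, a \emph{$\mu$-copy} of $H$ is a tuple $x\in(\Z^d)^V$ of distinct points with $F(x)=\mu w$. We call $H$ \emph{nondegenerate in $\R^d$} if there is a point $u^*\in(\R^d)^V$ with $F(u^*)=w$ at which the differential of $F$ is surjective. In the dimensions considered below, this holds for every nondegenerate simplex with integral squared side lengths, and for every connected graph with all weights equal to $1$; see Example \ref{ex:nondeg}.

Let $k(U)$ be the number of edges inside $U\subseteq V$, and let
\[
m=m(H)=\max_{U\subseteq V,\ |U|\geq2}\frac{k(U)}{|U|-1}
\]
be the fractional arboricity of $H$. Note that $1\leq m\leq\Delta$. Finally, let $Q_N=\{1,\dots,N\}^d$, and let $\Omega\subseteq Q_N$ contain each point independently with probability $p$.

\begin{mainthm}\label{thm:main}
Let $H$ be a distance graph that is nondegenerate in $\R^d$, where $d\geq32\Delta+4$, and let $0<\delta<1$. There are a finite set $\mathcal Q\subseteq\N$ and constants $C_1,c_2,c_3>0$, depending only on $H$, $d$ and $\delta$, such that the following holds for all sufficiently large $N$ and all $0<p\leq1$. With probability at least $1-\exp(-c_3pN^d)$, for every $\lambda\in\N$ with
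\begin{equation}\label{eq:range}
p\geq C_1\lambda^{m-d/2}\qquad\text{and}\qquad\lambda\leq c_2N^2,
\end{equation}
every $B\subseteq\Omega$ with $|B|\geq\delta|\Omega|$ contains a $q^2\lambda$-copy of $H$ for some $q\in\mathcal Q$.
\end{mainthm}

The first condition in \eqref{eq:range} cannot be relaxed by more than a constant factor, whichever finite set of dilations is used.

\begin{mainprop}\label{prop:sharp}
Let $H$ and $d$ be as in Theorem \ref{thm:main}, let $\mathcal Q\subseteq\N$ be finite, and let $0<\varepsilon<1$. There is $c>0$ such that the following holds for all $N,\lambda\in\N$ and $0<p\leq c\lambda^{m-d/2}$. With probability at least $1-2\exp(-cpN^d)$, there is a set $B\subseteq\Omega$ with $|B|\geq(1-\varepsilon)|\Omega|$ that contains no $q^2\lambda$-copy of $H$ with $q\in\mathcal Q$.
\end{mainprop}

The threshold is therefore $\lambda^{m-d/2}$. Some of its values are listed below.
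\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c}
\text{configuration}&m&\text{threshold}\\ \hline
\text{simplex with $v$ vertices}&v/2&\lambda^{-(d-v)/2}\\
\text{tree}&1&\lambda^{-(d-2)/2}\\
\text{cycle of length $n$}&n/(n-1)&\lambda^{n/(n-1)-d/2}\\
\text{complete bipartite graph $K_{a,b}$}&ab/(a+b-1)&\lambda^{ab/(a+b-1)-d/2}
\end{array}
\]
The exponent can be predicted from random graphs. A cube of side $\sqrt\lambda$ contains about $n=p\lambda^{d/2}$ points of $\Omega$, and two of them are at a given squared distance of order $\lambda$ with probability about $1/\lambda$. Our condition reads $1/\lambda\gtrsim n^{-1/m}$, which is the vertex Ramsey threshold of {\L}uczak, Ruci\'nski and Voigt \cite{LRV92} for the binomial random graph.

The dimension in Theorem \ref{thm:main} does not depend on the number of vertices. It has to grow linearly with $\Delta$, as simplices show. We have not tried to optimize the constant $32$, and for a single edge the range $d\geq5$ of \cite{GP26} is wider than ours.

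Since $\delta$ is arbitrary, Theorem \ref{thm:main} also gives statements about colorings and tilings.

\begin{crlr}\label{cor:tiling}
On the event of Theorem \ref{thm:main}, the following hold for every $\lambda$ satisfying \eqref{eq:range}, where a copy means a $q^2\lambda$-copy of $H$ with $q\in\mathcal Q$.
\begin{enumerate}
\item Every coloring of $\Omega$ with at most $1/\delta$ colors has a monochromatic copy.
\item Every subset of $\Omega$ contains disjoint copies that cover all but at most $\delta|\Omega|$ of its points.
\end{enumerate}
\end{crlr}

At the threshold, the copies of a simplex rarely form short cycles. The deletion method of Erd\H{o}s and Hajnal \cite{EH66} then produces locally sparse sets with the density property, in a dimension that depends on neither the density nor the girth. Cycles in a hypergraph are understood in the sense of Berge, so two edges with two common vertices form a cycle of length two.

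\begin{mainthm}\label{thm:girth}
Let $H$ be a nondegenerate simplex with $v\geq2$ vertices and integral squared side lengths, let $d\geq32v-28$, and let $0<\delta<1$. There is a finite set $\mathcal Q\subseteq\N$ with the following property. For every $g\in\N$ and all sufficiently large $\lambda\in\N$, there is a nonempty finite set $X\subseteq\Z^d$ such that
\begin{enumerate}
\item every $B\subseteq X$ with $|B|\geq\delta|X|$ contains a $q^2\lambda$-copy of $H$ with $q\in\mathcal Q$;
\item the vertex sets of all such copies in $X$ form a hypergraph with no cycle of length at most $g$.
\end{enumerate}
\end{mainthm}

\subsection{Proof Outline}\leavevmode

\emph{The mean value estimate.}
A weighted count of copies is an integral of an exponential sum with one frequency for each edge. Each cut of the graph turns this sum into a bilinear form, and the norm of that form is controlled by the density of a Bohr set. Operators attached to cuts are also used in \cite{LMP26}. Two applications of Finner's inequality reduce the moments of these densities to the case of a matrix with at most $\Delta$ rows and columns. We treat that case in Lemma \ref{lm:matrix} by exposing one column at a time. The result is Proposition \ref{prop:mean}.

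\emph{The dense count.}
The mean value estimate gives a generalized von Neumann inequality. Together with a local computation, it also gives the order of magnitude of the number of copies in a cube. An energy increment over grids and residue classes, as in \cite{LM22}, then shows that a dense subset of $Q_N$ contains a positive proportion of all copies at one of boundedly many scales. This is Proposition \ref{prop:dense}. For a single edge, a supersaturation statement of this form is proved in \cite{GP26}.

\emph{Passing to the random set.}
The second moment of the number of completions of a partial copy counts solutions for two copies of $H$ glued together. The glued graph has maximum degree at most $2\Delta$, so Proposition \ref{prop:mean} applies to it. After a small proportion of the copies is discarded, the rest satisfy the codegree conditions of the container theorem with parameter exactly $\lambda^{m-d/2}$.

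\emph{Sharpness.}
Below the threshold, the densest subgraph of $H$ has few copies in $\Omega$ compared with $|\Omega|$, and they can all be destroyed by deleting few points.

\section{Preliminaries}

\subsection{Notation}

We write $a\lesssim b$ if $a\leq Cb$, where $C$ may depend on the dimension and on the graph in question. From Section \ref{sec:sparse} on, it may also depend on $\delta$, $\rho$, $\mathcal Q$ and $g$. It never depends on $N$, $P$, $p$, $\lambda$ or $\mu$. We put $\T=\R/\Z$ and $e(\theta)=\exp(2\pi i\theta)$. For $\theta\in\T^a$, $\|\theta\|$ is the largest distance from a coordinate of $\theta$ to the nearest integer, and balls in $\T^a$ refer to this metric.

Given $P\in\N$, the \emph{height} of $\alpha\in\T$ is
\[
\hgt(\alpha)=\min_{q\in\N}\big(q+P^2\|q\alpha\|\big).
\]

\begin{example}\label{ex:nondeg}
A vector $\omega\in\R^E$ annihilates the image of the differential of $F$ at $u$ exactly when $\sum_{j\sim i}\omega_{ij}(u_i-u_j)=0$ for every $i$. Hence the differential is surjective whenever the edge vectors at each vertex are linearly independent. This covers nondegenerate simplices.

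Now let $w\equiv1$ and $d>2\Delta$. Choose vectors $u_i$ of length $1/\sqrt2$ one at a time. Take $u_i$ orthogonal to the vectors of its earlier neighbors, and outside the span of the earlier vectors of each closed neighborhood containing $i$. The first requirement leaves a subspace of dimension greater than $\Delta$, and the second removes finitely many subspaces of dimension at most $\Delta$, so a choice exists. Then $F(u)=w$ and each closed neighborhood is linearly independent. Thus $H$ is nondegenerate in $\R^d$.
\end{example}

\subsection{Auxiliary Results}

We use Finner's generalization of H\"older's inequality \cite{Fi92}.

\begin{lemma}\label{lm:finner}
Let $f_1,\dots,f_n\geq0$ be measurable functions on a finite product of probability spaces, where $f_l$ depends only on the coordinates in a set $S_l$. If $t_l>0$ and $\sum_{l:\,i\in S_l}t_l\leq1$ for every coordinate $i$, then $\int\prod_lf_l^{t_l}\leq\prod_l(\int f_l)^{t_l}$.
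\end{lemma}

We also use the following case of the container theorem of Balogh, Morris and Samotij \cite[Theorem 2.2]{BMS15}; see also Saxton and Thomason \cite{ST15}. Here $|\mathcal H|$ is the number of edges of $\mathcal H$, and $\Delta_\ell(\mathcal H)$ is the largest number of edges containing a given set of $\ell$ vertices.

\begin{lemma}\label{lm:containers}
For $v\in\N$ and $K,\rho,\varepsilon>0$ there is $C>0$ with the following property. Let $\mathcal H$ be a nonempty $v$-uniform hypergraph on $n$ vertices in which every set of at least $\rho n$ vertices spans at least $\varepsilon|\mathcal H|$ edges. Suppose that $0<\tau<1$ and
\[
\Delta_\ell(\mathcal H)\leq K\tau^{\ell-1}|\mathcal H|/n\qquad(1\leq\ell\leq v).
\]
Then every independent set $I$ has a subset $S$ with $|S|\leq C\tau n$ and $I\setminus S\subseteq f(S)$, where $f(S)$ is a set of fewer than $\rho n$ vertices that depends only on $\mathcal H$ and $S$.
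\end{lemma}

The next two lemmas concern Bohr sets. The first is a standard consequence of Dirichlet's theorem.

\begin{lemma}\label{lm:dirichlet}
For $\alpha,\theta\in\T$, there are $O(P/\hgt(\alpha))$ integers $h$ with $|h|\leq P$ and $\|h\alpha-\theta\|\leq1/P$.
\end{lemma}

\begin{proof}
Split these integers into $O(1)$ classes so that the difference $h$ of any two in the same class satisfies $|h|\leq P$ and $\|h\alpha\|<1/(4P)$. It is enough to count such $h$. Write $\alpha=a/q+\beta$ with $(a,q)=1$, $q\leq2P$ and $|\beta|\leq1/(2qP)$. If $q\nmid h$, then $\|h\alpha\|\geq1/(2q)\geq1/(4P)$. So $q\mid h$, and then $|h\beta|=\|h\alpha\|<1/(4P)$. There are $O\big(1+P/(q+qP^2|\beta|)\big)$ such $h$, and $\hgt(\alpha)\leq q+qP^2|\beta|\leq3P$.
\end{proof}

\begin{lemma}\label{lm:matrix}
For an $a\times b$ matrix $A$ with entries in $\T$, let $\beta(A)$ be the probability that $\|Ah\|\leq1/P$, where $h$ is uniform in $\{-P,\dots,P\}^b$. If $s>2a+2b$, then
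\[
\int_{\T^{a\times b}}\beta(A)^s\,dA\lesssim_{a,b,s}P^{-2ab}.
\]
\end{lemma}

\begin{proof}
Let $\alpha_1,\dots,\alpha_b\in\T^a$ be the columns of $A$. For $0\leq i\leq b$ put
\[
B_i(t)=\big\{h\in\Z^i:\ |h|_\infty\leq tP,\ \|h_1\alpha_1+\dots+h_i\alpha_i\|\leq t/P\big\},
\qquad n_i=\frac{P^i}{|B_i(1)|}.
\]
Then $n_0=1$, $n_i\gtrsim1$, and $\beta(A)\leq1/n_b$. The set $B_i(2)$ splits into $O(1)$ classes within which all differences lie in $B_i(1)$, so $|B_i(2)|\lesssim|B_i(1)|$. For $i\geq1$, let $T_i$ be the projection of $B_i(1)$ to the last coordinate. Each fiber of this projection has at most $|B_{i-1}(2)|$ elements, and therefore
\begin{equation}\label{eq:fiber}
\frac1{n_i}\lesssim\frac1{n_{i-1}}\cdot\frac{|T_i|}{P}.
\end{equation}

Fix $\alpha_1,\dots,\alpha_{i-1}$. We claim that for $R\geq1$,
\begin{equation}\label{eq:column}
\big|\{\alpha_i\in\T^a:\ |T_i|\geq P/R\}\big|\lesssim n_{i-1}^2R^{2a+2}P^{-2a}.
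\end{equation}
This is trivial if $R\geq P/8$, so assume $R<P/8$. Let $Z$ be the closed $2/P$-neighborhood of the set of sums $h_1\alpha_1+\dots+h_{i-1}\alpha_{i-1}$ with $|h|_\infty\leq2P$. If several of these sums are pairwise more than $2/P$ apart, the corresponding sets $h+B_{i-1}(1)$ are disjoint subsets of $[-3P,3P]^{i-1}$. Hence $Z$ is covered by $O(n_{i-1})$ balls of radius $4/P$.

Suppose that $|T_i|\geq P/R>8$. Two elements of $T_i$ differ by an integer $q$ with $1\leq q\leq4R$, and then $q\alpha_i\in Z$. In addition, at least $P/(2R)$ elements $y\in T_i$ satisfy $P/(8R)\leq|y|\leq P$, and $y\alpha_i\in Z$ for each of them.

Now fix integers $q$ and $y$ in these ranges, and $z,z'\in\T$. The set $\{\alpha\in\T:\|q\alpha-z\|\leq4/P\}$ consists of $q$ arcs of length at most $8/P$. The set $\{\alpha\in\T:\|y\alpha-z'\|\leq4/P\}$ consists of disjoint arcs of length $8/(|y|P)\lesssim R/P^2$ whose centers are at least $1/P$ apart. The two sets therefore meet in measure $O(R^2/P^2)$. Applying this in each coordinate, for each pair of balls in the cover of $Z$, we get
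\[
\big|\{\alpha\in\T^a:\ q\alpha\in Z,\ y\alpha\in Z\}\big|\lesssim n_{i-1}^2R^{2a}P^{-2a}.
\]
Sum over the $O(RP)$ pairs $(q,y)$. Every $\alpha_i$ in the set in \eqref{eq:column} is counted at least $P/(2R)$ times, and the claim follows.

Since $|T_i|\leq3P$, summing \eqref{eq:column} over dyadic $R$ and using \eqref{eq:fiber} gives
\[
\int_{\T^a}n_i^{-t}\,d\alpha_i\lesssim P^{-2a}\,n_{i-1}^{-(t-2)}\qquad\text{for }t>2a+2.
\]
Apply this for $i=b,b-1,\dots,1$ with $t=s,s-2,\dots,s-2(b-1)$. All these exponents exceed $2a+2$, and the lemma follows.
\end{proof}

\section{Counting Copies in a Cube}

\subsection{A Mean Value Estimate}

In this subsection $(V,E)$ is any finite simple graph, with $v$ vertices, $k$ edges and maximum degree at most $D$, where $D\geq1$. For functions $f_i:Q_P\to[-1,1]$, $i\in V$, and for $\alpha\in\T^E$ and $n\in\Z^E$, put
\[
S(\alpha)=\sum_{x\in Q_P^V}e\big(\alpha\cdot F(x)\big)\prod_{i\in V}f_i(x_i),
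\qquad
\Lambda_n\big((f_i)\big)=\sum_{\substack{x\in Q_P^V\\F(x)=n}}\prod_{i\in V}f_i(x_i).
\]
Thus $\Lambda_n=\int S(\alpha)e(-\alpha\cdot n)\,d\alpha$. We write $\nu(n)$ for the value of $\Lambda_n$ when all $f_i$ equal $1$. For $R\in\N$ define
\[
\mathfrak M_R=\{\alpha\in\T^E:\ \hgt(2\alpha_{ij})\leq R\text{ for all }ij\in E\}.
\]
Directly from the definition of the height,
\begin{equation}\label{eq:major}
|\mathfrak M_R|\leq\Big(\frac{2R^2}{P^2}\Big)^k,
\qquad
\mathfrak M_R\subseteq\frac1{2\cdot R!}\Z^E+\Big[-\frac R{P^2},\frac R{P^2}\Big]^E.
\end{equation}

\begin{prop}\label{prop:mean}
If $d\geq16D+4$, then
\begin{equation}\label{eq:mean}
\int_{\T^E}|S(\alpha)|\,d\alpha\lesssim P^{dv-2k}.
\end{equation}
In particular $\nu(n)\lesssim P^{dv-2k}$ for all $n$. If $d\geq16D+8$, then for every $R\in\N$,
\begin{equation}\label{eq:minor}
\int_{\T^E\setminus\mathfrak M_R}|S(\alpha)|\,d\alpha\lesssim R^{-1}P^{dv-2k}.
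\end{equation}
The implied constants do not depend on $R$ or on the functions $f_i$.
\end{prop}

\begin{proof}
For $X\subseteq V$ let $Y=V\setminus X$, and let $k_X$ be the number of edges between $X$ and $Y$. Let $\beta_X(\alpha)$ be the probability, for $h$ uniform in $\{-P,\dots,P\}^X$, that
\[
\Big\|\sum_{i\in X,\ i\sim j}\alpha_{ij}h_i\Big\|\leq\frac1P\qquad\text{for all }j\in Y.
\]

\emph{Step 1: a pointwise bound.}
Let $I=\{1,\dots,P\}$, and let $M_\alpha$ be the matrix indexed by $y\in I^Y$ and $z\in I^X$ with entries $e(-2\sum\alpha_{ij}z_iy_j)$, where the sum is over edges with $i\in X$ and $j\in Y$. Expand the squares belonging to these edges in $S(\alpha)$. Every factor other than the cross terms depends only on $(x_i)_{i\in X}$ or only on $(x_j)_{j\in Y}$. So $S(\alpha)$ is the bilinear form of $M_\alpha^{\otimes d}$ evaluated at two vectors with entries of modulus at most $1$, and
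\[
|S(\alpha)|\leq P^{dv/2}\|M_\alpha\|_{\mathrm{op}}^d.
\]
The function $W(y)=\big(P\sin(\pi y/2P)/y\big)^2$ is nonnegative, and it is at least $1$ on $I$. Its Fourier transform is $O(P)$ and is supported in $[-1/2P,1/2P]$. By Poisson summation,
\[
\Big|\sum_{y\in\Z}W(y)e(\theta y)\Big|\lesssim P\,\one_{\|\theta\|\leq1/P}.
\]
Given $\xi\in\ell^2(I^X)$, majorize $\|M_\alpha\xi\|_2^2$ by inserting the weight $\prod_jW(y_j)$ and summing over all $y\in\Z^Y$. Expanding the square and using $|\xi_z\xi_{z'}|\leq(|\xi_z|^2+|\xi_{z'}|^2)/2$, we get $\|M_\alpha\|_{\mathrm{op}}^2\lesssim P^{v}\beta_X(2\alpha)$. Hence $|S(\alpha)|\lesssim P^{dv}\beta_X(2\alpha)^{d/2}$. The geometric mean of these bounds over all $2^v$ sets $X$ is
\begin{equation}\label{eq:pointwise}
|S(\alpha)|\lesssim P^{dv}\,\Phi(2\alpha)^{d/4},
\qquad\text{where }\Phi=\prod_{X\subseteq V}\beta_X^{\,2^{1-v}}\leq1.
\end{equation}

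\emph{Step 2: the moments of one cut.}
Put $s=4D+1$, and let $h^1,\dots,h^s$ be independent copies of $h$. For $j\in Y$, let $b_j\leq D$ be the number of neighbors of $j$ in $X$. Let $\phi_j$ be the measure of the set of $(\alpha_{ij})_{i}\in\T^{b_j}$ such that $\|\sum_i\alpha_{ij}h_i^l\|\leq1/P$ for all $l\leq s$. By Fubini's theorem, $\int\beta_X^s=\E\prod_{j\in Y}\phi_j$. Each of the independent variables $(h_i^1,\dots,h_i^s)$, $i\in X$, affects at most $D$ of the factors. Lemma \ref{lm:finner} therefore gives
\[
\int_{\T^E}\beta_X^s\leq\prod_{j\in Y}\big(\E\,\phi_j^D\big)^{1/D}.
\]
By Fubini's theorem again, $\E\,\phi_j^D=\int_{\T^{D\times b_j}}\beta(A)^s\,dA$, and this is $O(P^{-2Db_j})$ by Lemma \ref{lm:matrix}. Consequently $\int\beta_X^s\lesssim P^{-2k_X}$.

\emph{Step 3: all cuts together.}
The function $\beta_X$ depends only on the edges cut by $X$, and each edge is cut by exactly $2^{v-1}$ sets $X$. A second application of Lemma \ref{lm:finner} gives
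\[
\int_{\T^E}\Phi^s\leq\prod_{X\subseteq V}\Big(\int_{\T^E}\beta_X^s\Big)^{2^{1-v}}\lesssim P^{-2k}.
\]
The map $\alpha\mapsto2\alpha$ preserves measure, so \eqref{eq:mean} follows from \eqref{eq:pointwise} when $d/4\geq s$.

Suppose that $X$ cuts the edge $ij$, with $i\in X$. Fixing all coordinates of $h$ other than $h_i$ and applying Lemma \ref{lm:dirichlet}, we find that $\beta_X(\alpha)\lesssim1/\hgt(\alpha_{ij})$. Hence $\Phi(\alpha)\lesssim1/\hgt(\alpha_{ij})$ for every edge, and $\Phi(2\alpha)\lesssim1/R$ outside $\mathfrak M_R$. This gives \eqref{eq:minor} when $d/4\geq s+1$.
\end{proof}

\begin{crlr}\label{cor:upper}
Suppose that the graph is connected, that $d\geq16D+4$, and that $1\leq\lambda\leq dN^2$. If $n\in\Z^E$ has entries at most $K\lambda$, then the number of $x\in Q_N^V$ with $F(x)=n$ is $O_K\big(N^d\lambda^{d(v-1)/2-k}\big)$.
\end{crlr}

\begin{proof}
Cover $Q_N$ by $O(N^d\lambda^{-d/2})$ cubes of side $\lceil\sqrt\lambda\rceil$. If one point of a solution lies in such a cube, then by connectedness all its points lie in a fixed larger cube of side $P\simeq_K\sqrt\lambda$. Apply \eqref{eq:mean} to each of the larger cubes.
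\end{proof}

\subsection{The Lower Bound}

From now on $H$ and $d$ are as in Theorem \ref{thm:main}. Both parts of Proposition \ref{prop:mean} then apply to $H$, and Corollary \ref{cor:upper} applies to all connected graphs of maximum degree at most $2\Delta$. We begin with the local densities.

\begin{lemma}\label{lm:local}
There is $\sigma>0$ such that, for all $r\in\N$ and $n\in(2\Z)^E$, the congruence $F(x)\equiv n\pmod r$ has at least $\sigma r^{dv-k}$ solutions modulo $r$.
\end{lemma}

\begin{proof}
Let $\ell$ be a prime. In $\Z_\ell$ we can write $-1=t_1^2+\dots+t_4^2$. Indeed, two squares suffice when $\ell$ is odd, and $-7$ is a square in $\Z_2$. The vectors
\[
\xi=(1,t_1,t_2,t_3,t_4,0),\qquad\xi'=(0,-t_1,-t_2,-t_3,-t_4,1)
\]
satisfy $\xi\cdot\xi=\xi'\cdot\xi'=0$ and $\xi\cdot\xi'=1$, so they span an orthogonal direct summand of $\Z_\ell^6$. Since $d\geq18\Delta$, we may therefore choose coordinates $x=(a,b,z)$ on $\Z_\ell^d$, with $a,b\in\Z_\ell^{3\Delta}$, in which $x\cdot x=2a\cdot b+\psi(z)$ for an integral quadratic form $\psi$. In these coordinates,
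\[
F(x)_{ij}=2(a_i-a_j)\cdot(b_i-b_j)+\psi(z_i-z_j).
\]

Choose the points $x_i$ independently according to Haar measure. Call $(a_i)_{i\in V}$ \emph{good} if its restriction to every closed neighborhood is affinely independent modulo $\ell$. When the $a_i$ are exposed one at a time, each has to avoid at most $\Delta+1$ affine subspaces with at most $\ell^{\Delta-1}$ points each. It fails to do so with probability at most $(\Delta+1)\ell^{-2\Delta-1}\leq\ell^{-2}$. So $(a_i)$ is good with probability at least $(1-\ell^{-2})^v$.

For good $(a_i)$, the linear map $(b_i)\mapsto\big((a_i-a_j)\cdot(b_i-b_j)\big)_{ij\in E}$ is surjective modulo $\ell$, by the argument in Example \ref{ex:nondeg}. Hence it maps onto $\Z_\ell^E$. If $\ell$ is odd, it follows that $F(x)$ is uniform on $\Z_\ell^E$, conditionally on $(a_i)$ and $(z_i)$. If $\ell=2$, we also require that all $z_i$ vanish modulo $2$, which has probability at least $2^{-dv}$. Then $F(x)$ is conditionally uniform on $(2\Z_2)^E$. By the Chinese remainder theorem, we may take $\sigma=2^{-dv}\prod_\ell(1-\ell^{-2})^v$.
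\end{proof}

Fix a point $u^*$ as in the definition of nondegeneracy, and put $L=2|u^*|_\infty+6$.

\begin{prop}\label{prop:lower}
There are $c_*>0$ and $\mu_*\in\N$ such that $\nu(\mu w)\geq c_*P^{dv-2k}$ whenever $\mu\geq\mu_*$ is even and $L\sqrt\mu\leq P\leq2L\sqrt\mu$.
\end{prop}

\begin{proof}
We first find a value of $n$ near $\mu w$ with many solutions, and then compare $\nu(n)$ with $\nu(\mu w)$. Let $r\in\N$, and assume that $\mu$ is large in terms of $r$. No constant in this proof depends on $r$. After a translation, we may assume that our cube contains all lattice points of sup norm at most $(|u^*|_\infty+2)\sqrt\mu$.

Since $F$ is a submersion at $u^*$, the set
\[
\mathcal U=\big\{u\in(\R^d)^V:\ |u-u^*|_\infty\leq1,\ |F(u)-w|_\infty\leq1/(2r)\big\}
\]
has volume $\gtrsim r^{-k}$. So $\sqrt\mu\,\mathcal U$ meets $\gtrsim\mu^{dv/2}r^{-k-dv}$ of the boxes $rz+[0,r)^{dv}$ with $z\in\Z^{dv}$. Every lattice point $x$ in such a box has all its components in our cube, and it satisfies
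\[
|F(x)-\mu w|_\infty\leq\frac\mu{2r}+O(r\sqrt\mu)\leq\frac\mu r.
\]
By Lemma \ref{lm:local}, each box contains at least $\sigma r^{dv-k}$ lattice points with $F(x)\equiv\mu w\pmod r$. Altogether we obtain $\gtrsim\mu^{dv/2}r^{-2k}$ points, on which $F$ takes at most $(3\mu/r^2)^k$ values. Hence there is $n\in\Z^E$ with
\[
n\equiv\mu w\pmod r,\qquad|n-\mu w|_\infty\leq P^2/r,\qquad\nu(n)\geq2c_*P^{dv-2k},
\]
where $c_*>0$ does not depend on $r$.

Suppose that $2\cdot R!$ divides $r$. By \eqref{eq:major}, we have $\|\alpha\cdot(n-\mu w)\|\leq kR/r$ for all $\alpha\in\mathfrak M_R$. Using \eqref{eq:minor} outside $\mathfrak M_R$ and the trivial bound $|S|\leq P^{dv}$ inside it, we get
\[
|\nu(n)-\nu(\mu w)|\lesssim\Big(\frac1R+\frac{R^{2k+1}}r\Big)P^{dv-2k}.
\]
Choose $R$, and then $r$, so that this difference is at most $c_*P^{dv-2k}$.
\end{proof}

\section{An Energy Increment Argument}

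Suppose that $r^2$ divides $P$. Divide $Q_P$ into cubes of side $P/r$, and divide each of these into residue classes modulo $r$. We call the resulting sets the \emph{cells} of $Q_P$. Each cell has the form $a+rQ_{P/r^2}$. Let $\E_rf$ be the function obtained by averaging $f$ on each cell. All $L^1$ and $L^2$ norms below are taken with respect to the uniform probability measure.

\begin{lemma}\label{lm:gvn}
For every $\eta>0$ there are $K,r_0\in\N$ such that the following holds whenever $r_0\mid r$ and $r^2\mid P$. For all functions $f_i:Q_P\to[-1,1]$ and all $n\in\Z^E$,
\[
\big|\Lambda_n\big((f_i)\big)\big|\leq\Big(\eta+K\min_{i\in V}\|\E_rf_i\|_1\Big)P^{dv-2k}.
\]
\end{lemma}

\begin{proof}
Fix $i\in V$, suppose that $2\cdot R!$ divides $r$, and let $\alpha\in\mathfrak M_R$. When $x_i$ moves within a cell and the other points stay fixed, $F(x)$ changes by a vector in $r\Z^E$ of size $O(P^2/r)$. By \eqref{eq:major}, the phase $e(\alpha\cdot F(x))$ then changes by $O(R/r)$. Replacing $f_i$ by $\E_rf_i$ thus changes $S(\alpha)$ by $O(RP^{dv}/r)$, and so
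\[
|S(\alpha)|\leq\big(\|\E_rf_i\|_1+O(R/r)\big)P^{dv}.
\]
Together with \eqref{eq:major} and \eqref{eq:minor}, this gives
\[
|\Lambda_n|\leq\Big((2R^2)^k\|\E_rf_i\|_1+O\big(R^{-1}+R^{2k+1}/r\big)\Big)P^{dv-2k}.
\]
It remains to choose $R$ large, to take for $r_0$ a large multiple of $2\cdot R!$, and to put $K=(2R^2)^k$.
\end{proof}

Since a cell is a dilated cube, it has cells of its own. We iterate this subdivision and apply the lemma at a level where the density of our set changes little.

\begin{prop}\label{prop:dense}
For every $0<\rho<1$ there are a finite set $\mathcal Q\subseteq\N$ and constants $\zeta>0$ and $0<c_2\leq1$ with the following property. If $\lambda,N\in\N$ and $\lambda\leq c_2N^2$, then for every $A\subseteq Q_N$ with $|A|\geq\rho N^d$ there is $q\in\mathcal Q$ such that the number of $q^2\lambda$-copies of $H$ in $A$ is at least
\[
\zeta N^d\lambda^{d(v-1)/2-k}.
\]
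\end{prop}

\begin{proof}
Put $\eta=c_*(\rho/2)^v/(4v)$, and take $K$ and $r_0$ from Lemma \ref{lm:gvn}. Let $i\neq j$. A solution of $F(x)=n$ in $Q_P^V$ with $x_i=x_j$ is determined by its restriction to $V\setminus\{j\}$. By \eqref{eq:mean} for the graph with $j$ deleted, there are $O(P^{dv-2k}P^{2\Delta-d})$ such solutions. We may therefore fix an even multiple $r$ of $r_0$, with $r^4\geq\mu_*$, such that for all $P\geq r^2$ and all $n$, at most $\eta P^{dv-2k}$ solutions have a repeated point. Set
\[
J=\lceil(K/\eta)^2\rceil,\qquad\mathcal Q=\{r^{J+1},\dots,r^{2J}\},\qquad c_2=\Big(\frac{\rho}{4dLr^{2J}}\Big)^2.
\]

For $0\leq t\leq J$ let
\[
P_t=r^{2(J-t)}\lceil L\sqrt\lambda\rceil,\qquad\mu_t=r^{4(J-t)}\lambda.
\]
Then $L\sqrt{\mu_t}\leq P_t\leq2L\sqrt{\mu_t}$. For $t<J$ we also have $r^2\mid P_t$, and $\mu_t$ is even and at least $\mu_*$. Let $Q'=Q_{N'}$, where $N'=P_0\lfloor N/P_0\rfloor$. Since $P_0\leq\rho N/(2d)$, we have $|Q_N\setminus Q'|\leq\rho N^d/2$. So $|Q'|\geq N^d/2$, and $A$ has density at least $\rho/2$ in $Q'$.

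Let $\mathcal P_0$ be the partition of $Q'$ into cubes of side $P_0$. Inductively, every part of $\mathcal P_t$ has the form $a+r^tQ_{P_t}$, and we obtain $\mathcal P_{t+1}$ by dividing it into the images of the cells of $Q_{P_t}$. Let $g_t$ be the conditional expectation of $\one_A$ with respect to $\mathcal P_t$. The differences $g_{t+1}-g_t$ are orthogonal in $L^2(Q')$, so for some $t<J$,
\begin{equation}\label{eq:energy}
\|g_{t+1}-g_t\|_1\leq\|g_{t+1}-g_t\|_2\leq J^{-1/2}\leq\eta/K.
\end{equation}

Consider a part $T=a+r^tQ_{P_t}$ of $\mathcal P_t$, and let $\rho_T$ be the density of $A$ in $T$. Define $f_T$ on $Q_{P_t}$ by $\one_A(a+r^ty)=\rho_T+f_T(y)$. In $\Lambda_{\mu_tw}(\rho_T+f_T,\dots,\rho_T+f_T)$, replace the arguments by $\rho_T$ one at a time. Each replacement produces an error term with $f_T$ as one of its arguments, which we bound by Lemma \ref{lm:gvn}. We bound the main term by Proposition \ref{prop:lower}, and we discard the solutions with a repeated point. It follows that the number of $r^{2t}\mu_t$-copies of $H$ in $A\cap T$ is at least
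\[
\big(c_*\rho_T^v-v\eta-vK\|\E_rf_T\|_1-\eta\big)P_t^{dv-2k}.
\]
By Jensen's inequality, the average of $c_*\rho_T^v$ over $T$ is at least $4v\eta$. The average of $\|\E_rf_T\|_1$ is the left side of \eqref{eq:energy}. So the average of the expression in parentheses is at least $\eta$, and the total number of copies is at least
\[
\eta\,\frac{|Q'|}{P_t^d}\,P_t^{dv-2k}\geq\frac\eta2N^d\lambda^{d(v-1)/2-k}.
\]
Here we used $P_t\geq\sqrt\lambda$ and $d(v-1)>2k$. Finally, $r^{2t}\mu_t=q^2\lambda$ with $q=r^{2J-t}\in\mathcal Q$.
\end{proof}

\section{The Input for Sparse Transference}\label{sec:sparse}

The container theorem asks for a bound on every codegree. We obtain such bounds by removing the copies that have a part with unusually many completions. This is where the fractional arboricity enters.

\begin{prop}\label{prop:hypergraph}
Let $0<\rho<1$, and let $\mathcal Q$ and $c_2$ be given by Proposition \ref{prop:dense}. There are $K,\varepsilon>0$ such that, whenever $\lambda\leq c_2N^2$, there is a nonempty $v$-uniform hypergraph $\mathcal H$ on $Q_N$ with the following properties.
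\begin{enumerate}
\item Each edge is the vertex set of a $q^2\lambda$-copy of $H$ with $q\in\mathcal Q$.
\item Each $A\subseteq Q_N$ with $|A|\geq\rho N^d$ spans at least $\varepsilon|\mathcal H|$ edges.
\item With $\tau=\lambda^{m-d/2}$, we have $\Delta_\ell(\mathcal H)\leq K\tau^{\ell-1}|\mathcal H|/N^d$ for $1\leq\ell\leq v$.
\end{enumerate}
\end{prop}

\begin{proof}
For nonempty $U\subseteq V$ put
\[
G=\lambda^{d(v-1)/2-k},\qquad G_U=\lambda^{d(v-|U|)/2-k+k(U)}.
\]
Since $k(U)\leq m(|U|-1)$, we have
\begin{equation}\label{eq:arboricity}
G_U=\lambda^{k(U)-d(|U|-1)/2}\,G\leq\tau^{|U|-1}G.
\end{equation}
For $q\in\mathcal Q$ and $y\in Q_N^U$, let $N_{q,U}(y)$ be the number of $q^2\lambda$-copies $x$ in $Q_N$ with $x|_U=y$.

Glue two copies of $H$ along $U$, identifying the edges inside $U$. The resulting graph is connected and has $2v-|U|$ vertices, $2k-k(U)$ edges and maximum degree at most $2\Delta$. A pair of $q^2\lambda$-copies that agree on $U$ solves the equations of this graph. Corollary \ref{cor:upper} therefore gives
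\[
\sum_{y\in Q_N^U}N_{q,U}(y)^2\lesssim N^d\lambda^{d(2v-|U|-1)/2-2k+k(U)}=N^dG\,G_U.
\]

Let $T\geq1$. Call a $q^2\lambda$-copy $x$ in $Q_N$ \emph{regular} if $N_{q,U}(x|_U)\leq TG_U$ for every nonempty $U\subseteq V$. The number of irregular copies, summed over $q\in\mathcal Q$, is at most
\[
\sum_{q,U}\ \sum_{y\in Q_N^U}\frac{N_{q,U}(y)^2}{TG_U}\lesssim\frac{N^dG}T.
\]
Fix a constant $T$ for which this number is at most $\zeta N^dG/2$, and let the edges of $\mathcal H$ be the vertex sets of the regular copies. Then (1) holds.

A set of $v$ points is the vertex set of at most $v!$ copies. By Proposition \ref{prop:dense}, every set $A$ as in (2) thus spans at least $\zeta N^dG/(2\,v!)$ edges. Corollary \ref{cor:upper} gives $|\mathcal H|\lesssim N^dG$, and (2) follows. Taking $A=Q_N$ also shows that $|\mathcal H|\gtrsim N^dG$.

Finally, fix a set of $\ell$ points. If a regular copy $x$ contains them, then $x|_U$ is one of their $\ell!$ orderings for some $U$ of size $\ell$. For each choice of $q$, $U$ and the ordering, there are at most $TG_U$ such regular copies. By \eqref{eq:arboricity}, $\Delta_\ell(\mathcal H)\lesssim\tau^{\ell-1}G$, which proves (3).
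\end{proof}

\section{Proof of the Main Results}

Throughout this section $M=pN^d$ and $\tau=\lambda^{m-d/2}$. Chernoff's inequality gives
\begin{equation}\label{eq:chernoff}
\mathbb P\big(|\Omega|<M/2\big)\leq\exp(-M/8).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:hypergraph} with $\rho=\delta/8$ to obtain $\mathcal Q$, $c_2$, $K$ and $\varepsilon$, and let $C$ be the constant of Lemma \ref{lm:containers}. Choose $0<\theta\leq\delta/4$ with $\theta(1+\log(1/\theta))\leq\delta/48$, and put $C_1=\max\{2,C/\theta\}$.

Fix $\lambda$ satisfying \eqref{eq:range}, and let $\mathcal H$ be the corresponding hypergraph. Then $\tau\leq p/C_1<1$ and $C\tau N^d\leq\theta M$. Suppose that $|\Omega|\geq M/2$, and that some $B\subseteq\Omega$ with $|B|\geq\delta|\Omega|$ contains no $q^2\lambda$-copy with $q\in\mathcal Q$. Then $B$ is independent in $\mathcal H$. By Lemma \ref{lm:containers}, there is a set $S$ with $|S|\leq\theta M$ such that
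\[
S\subseteq\Omega\qquad\text{and}\qquad\big|\Omega\cap(f(S)\setminus S)\big|\geq\frac{\delta M}2-\theta M\geq\frac{\delta M}4.
\]
For a fixed $S$ these two events are independent. The random variable in the second is binomial with mean at most $\delta M/8$, so by Chernoff's inequality that event has probability at most $\exp(-\delta M/24)$. Moreover,
\[
\sum_{|S|\leq\theta M}p^{|S|}\leq\sum_{j\leq\theta M}\frac{M^j}{j!}\leq\theta^{-\theta M}\sum_{j\geq0}\frac{(\theta M)^j}{j!}\leq\exp(\delta M/48).
\]
The probability that such a set $S$ exists is therefore at most $\exp(-\delta M/48)$.

If no $\lambda$ satisfies \eqref{eq:range}, there is nothing to prove. Otherwise $\lambda\leq N^2$ and $1\leq m<d/2$ give $M\geq N^{2m}\geq N^2$. By \eqref{eq:chernoff} and a union bound over $\lambda$, the conclusion fails with probability at most
\[
\exp(-M/8)+M\exp(-\delta M/48).
\]
For large $N$ this is at most $\exp(-\delta M/50)$.
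\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
If $\lambda>dN^2$, then $Q_N$ contains no copy, so assume that $\lambda\leq dN^2$. Choose $U\subseteq V$ with $|U|\geq2$ and $k(U)=m(|U|-1)$. The induced distance graph $H[U]$ is connected, since otherwise summing over its components would give $k(U)\leq m(|U|-2)$. Let $Z$ be the number of $q^2\lambda$-copies of $H[U]$ in $\Omega$ with $q\in\mathcal Q$. For $c\leq1$, Corollary \ref{cor:upper} gives
\[
\E Z\lesssim p^{|U|}N^d\lambda^{d(|U|-1)/2-k(U)}=M(p/\tau)^{|U|-1}\leq cM.
\]

Put $t=\lceil\varepsilon M/(2v)\rceil$, and take $c$ so small that $\E Z\leq t/9$. Disjoint copies appear independently. As in \cite{ET90}, the probability that $\Omega$ contains $t$ pairwise disjoint copies of $H[U]$ is therefore at most
\[
\frac{(\E Z)^t}{t!}\leq\Big(\frac{3\,\E Z}t\Big)^t\leq\exp(-t).
\]
Suppose that this does not happen and that $|\Omega|\geq M/2$. Delete the vertices of a maximal family of disjoint copies of $H[U]$. At most $v(t-1)\leq\varepsilon|\Omega|$ points are deleted. The remaining set $B$ contains no copy of $H[U]$, and hence no copy of $H$, at any of the scales $q^2\lambda$. The probability bound follows from \eqref{eq:chernoff} once $c\leq\min\{1/8,\varepsilon/(2v)\}$.
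\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tiling}]
For (1), apply Theorem \ref{thm:main} to a largest color class. For (2), take a maximal family of disjoint copies in the given subset. The uncovered points contain no copy, so there are fewer than $\delta|\Omega|$ of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:girth}]
Here $\Delta=v-1$ and $m=v/2$. Apply Theorem \ref{thm:main} with $\delta/2$ in place of $\delta$, and take $N=\lceil\sqrt{\lambda/c_2}\rceil$ and $p=C_1\tau$. Then $p\leq1$ for large $\lambda$, and $M\to\infty$ as $\lambda\to\infty$.

If the hypergraph of copies has a cycle of length at most $g$, then a shortest cycle has one of two forms. It may consist of two copies sharing $j$ vertices, where $2\leq j\leq v-1$. Otherwise it consists of $\ell$ copies, $3\leq\ell\leq g$, in which cyclically consecutive copies share exactly one vertex, these shared vertices are distinct, and there are no other intersections. In both cases the union is a connected graph of maximum degree at most $2\Delta$, with $v'$ vertices and $k'$ edges, say. In the first case
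\[
k'-m(v'-1)=\frac{(j-1)(v-j)}2,
\]
and in the second case $k'-m(v'-1)=m$. Both quantities are at least $1/2$.

There are boundedly many such graphs, and each has boundedly many possible assignments of squared lengths. By Corollary \ref{cor:upper}, the expected number of occurrences of each in $\Omega$ is
\[
\lesssim p^{v'}N^d\lambda^{d(v'-1)/2-k'}\lesssim M\lambda^{m(v'-1)-k'}\leq M\lambda^{-1/2}.
\]
By Markov's inequality and \eqref{eq:chernoff}, for large $\lambda$ there is a nonempty outcome $\Omega$ that satisfies the conclusion of Theorem \ref{thm:main} and has at most $|\Omega|/2$ such occurrences. Delete one point from each occurrence, and let $X$ be the remaining set. Then (2) holds. Since $|X|\geq|\Omega|/2$, every $B\subseteq X$ with $|B|\geq\delta|X|$ has at least $\delta|\Omega|/2$ points, and (1) follows.
\end{proof}

\end{document}
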